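\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}

\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\ts}{ts}
\DeclareMathOperator{\sel}{sel}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{{\left|#1\right|}}
\newcommand{\floor}[1]{{\left\lfloor #1 \right\rfloor}}

\begin{document}

\title{Short Proofs of Two Lower Bounds for On-line Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutowski, Kozik, Micek and Zhu showed that every on-line coloring algorithm
can be made to use $2\log_2 n-10$ colors on a bipartite graph with $n$ vertices.
We give a short proof, in which the adversary has a single rule for merging
components and the analysis is a single computation with a random set of colors.
We also give a short proof of their lower bound for graphs without $C_3$ and $C_5$,
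and improve it from $\Omega((n/\log n)^{1/3})$ to $\Omega(n^{1/3})$.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{on-line coloring game}, Presenter reveals a graph one vertex at a time,
each vertex together with its edges to the earlier ones.
Algorithm answers each vertex at once with a color that none of its neighbors has,
and may never change this color.
Presenter has to stay within a prescribed class of graphs and wants many colors to appear.
We write $\norm{G}$ for the number of vertices of a graph $G$, and $\log$ for the binary logarithm.

On bipartite graphs with $n$ vertices, an algorithm of Lov\'asz, Saks and
Trotter~\cite{LST} needs only $2\log n+O(1)$ colors.
Forests already force more than $\log n$ colors, and Bianchi et al.~\cite{BBHK}
raised the lower bound for bipartite graphs to about $1.137\log n$.
Gutowski, Kozik, Micek and Zhu~\cite{GKMZ} closed the gap up to an additive constant
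by forcing $2\log n-10$ colors.
Presenter has to react to the colors in order to achieve this:
Kawarabayashi, Yoneda and Yoneda~\cite{KYY} gave a randomized algorithm that uses
$1.034\log n+O(1)$ colors in expectation on any bipartite input fixed in advance.

Our main purpose is to give a simpler proof of the bound from~\cite{GKMZ}.

\begin{theorem}\label{thm:bipartite}
For every $n\geq1$, Presenter can build a bipartite graph with $n$ vertices on which
Algorithm uses more than $2\log n-2\log 24$ colors, and in particular more than
$2\log n-10$ colors.
\end{theorem}

From~\cite{GKMZ} we keep the way of joining components by two new vertices,
the notions of two-sided and selected colors, and the invariant that bounds
the size of a component.
The strategy there groups the components into levels and has three merging rules,
one of which joins arbitrarily many components along a cycle in an auxiliary
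multigraph of colors.
The components left unmerged are then counted level by level.
We use one rule, which joins two components of possibly very different sizes.
When it no longer applies, the components define pairwise disjoint intervals
in the lattice of sets of colors, and the theorem follows by adding up
the measures of these intervals.
This last step is an instance of Tuza's inequality for weakly cross-intersecting
set pairs~\cite{Tuza}. Its standard proof takes a few lines, and we include it.

The \emph{odd-girth} of a graph is the minimum length of an odd cycle in it,
or $\infty$ if there is none.
On triangle-free graphs, Diwan, Kenkre and Vishwanathan~\cite{DKV} force
$\Omega(n^{1/2})$ colors, while the algorithm of Brada\v{c} et al.~\cite{BFSSZ}
uses $O(n\log\log n/\log n)$.
For odd-girth at least $7$, Kierstead~\cite{Kierstead} gave an algorithm with
$O(n^{1/2})$ colors, and Yoneda and Yoneda~\cite{YY} showed that the exponent
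tends to $0$ as the odd-girth grows.
The second result of~\cite{GKMZ} is a lower bound of $\Omega((n/\log n)^{1/3})$
for odd-girth at least $7$, and to our knowledge it has not been improved.
This result also has a shorter proof, which removes the logarithm.

\begin{theorem}\label{thm:oddgirth}
For every $n\geq1$, Presenter can build a graph with $n$ vertices and odd-girth
at least $7$ on which Algorithm uses more than $(n/128)^{1/3}$ colors.
\end{theorem}

The two proofs are self-contained and independent of each other.

\section{Bipartite graphs}\label{sec:bipartite}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
The case $n=1$ is trivial, so let $n\geq2$.
Presenter adds vertices in adjacent pairs.
Every component $C$ will be bipartite, and each of its two newest vertices will be
adjacent to the whole opposite side of $C$.
Let $\sel(C)$ consist of the colors of these two vertices, let $\ts(C)$ be the set
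of colors that occur on both sides of $C$, and put
\[
  K(C)=\ts(C)\cup\sel(C).
\]
As the coloring is proper, $\norm{\sel(C)}=2$ and $\sel(C)\cap\ts(C)=\emptyset$.
Moreover, \emph{any two distinct colors of $K(C)$ can be found on opposite sides of $C$}:
either one of them occurs on both sides, or they are the colors of the two newest vertices.

The strategy has $m=\floor{(n+2)/4}$ phases.
In each phase Presenter introduces an isolated edge and then applies
the following rule for as long as possible.

\smallskip
\noindent\textbf{Merge.}
Take distinct components $C$ and $D$ with
\[
  \norm{C}\geq\norm{D}\qquad\text{and}\qquad\sel(C)\subseteq K(D).
\]
Write $\sel(C)=\set{\alpha,\beta}$.
Call the sides of each component left and right in such a way that
$C$ has $\alpha$ on the left and $\beta$ on the right, while
$D$ has $\beta$ on the left and $\alpha$ on the right.
Present a vertex $a$ adjacent to all vertices of the two left sides, and then
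a vertex $b$ adjacent to $a$ and to all vertices of the two right sides.
\smallskip

The resulting component $C'$ has the required form.
Both $\alpha$ and $\beta$ occur on both of its sides, so $K(C)\subseteq\ts(C')$ and hence
\begin{equation}\label{eq:gain}
  \norm{K(C')}\geq\norm{K(C)}+2.
\end{equation}
Every merge lowers the number of components, so every phase ends.

Give each component the \emph{weight} $w(C)=\norm{C}+2$.
An isolated edge has weight $4$, and in a merge $w(C')=w(C)+w(D)$.
Thus the final components have total weight $4m$, and the final graph has
at most $4m-2\leq n$ vertices.

\smallskip
\noindent\textbf{Invariant.}
Every component $C$ satisfies $w(C)\leq 2\cdot2^{\norm{K(C)}/2}$.
\smallskip

For an isolated edge both sides equal $4$.
In a merge we have $w(C')\leq2w(C)$, while by~\eqref{eq:gain}
the right-hand side at least doubles from $C$ to $C'$.

Suppose that Algorithm has used $c$ colors by the end of the last phase.
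Form a random set $S$ by taking each of these colors independently with probability
$p=1-1/\sqrt2$.
For each final component $C$, let $E_C$ be the event that
\[
  \sel(C)\subseteq S\subseteq K(C).
\]
These events are pairwise disjoint.
Indeed, if $E_C$ and $E_D$ both held for distinct components with $\norm{C}\geq\norm{D}$,
then $\sel(C)\subseteq S\subseteq K(D)$, and the last phase would not have ended.
Therefore, by the invariant,
\[
  1\geq\sum_C\Pr(E_C)
   =\sum_C p^2\,2^{(\norm{K(C)}-c)/2}
   \geq p^2\,2^{-c/2}\sum_C\frac{w(C)}{2}
   =2m\,p^2\,2^{-c/2}.
\]
Since $2/p^2=12+8\sqrt2<23.5$ and $c\geq2$, we obtain
\[
  n\leq4m+1<23.5\cdot2^{c/2}+1\leq24\cdot2^{c/2},
\]
that is, $c>2\log n-2\log24$.
Presenter finishes by adding isolated vertices until there are exactly $n$ vertices.
\end{proof}

As $c$ is an integer and $2\log24<9.17$, we get $c\geq\floor{2\log n-8.17}$.
This also covers the sharper estimate $\floor{2\log n-8.32}$ stated within
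the proof in~\cite{GKMZ}.
We note that, in the arXiv version of that paper, the size estimate for a merge of
$k$ components uses the inequality $k\leq2^{k/2}$, which fails for $k=3$.
That case does not arise here, since we only merge two components at a time.

\section{The odd-girth}\label{sec:oddgirth}

As in~\cite{GKMZ}, Presenter attaches independent sets, called fans, to disjoint
groups of differently colored vertices.
This pattern is modeled on double-shift graphs, and our check that it creates
no short odd cycle is adapted from~\cite{GKMZ}.
Related iterated constructions for $3$-colorable graphs appear in~\cite{Maghrebi}.
In~\cite{GKMZ} each fan is assigned to a column of a table as soon as it is colored,
and a harmonic sum in the analysis of these assignments costs a logarithmic factor.
We instead keep all unused fans in one stock and choose among them only when
they are needed.
The choice is made by the familiar linear-algebra rounding argument,
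as in Beck and Fiala~\cite{BF}.

\begin{proof}[Proof of Theorem~\ref{thm:oddgirth}]
We show that, for every integer $c\geq1$, Presenter can force more than $c$ colors
with at most $128c^3$ vertices.
For $n\geq128$ the theorem follows by taking $c=\floor{(n/128)^{1/3}}$ and adding
isolated vertices, and for $n<128$ it is trivial.
Presenter stops when a $(c+1)$-st color appears, so we may describe the play
assuming that all colors lie in $\set{1,\ldots,c}$.

Put $q=4c$.
Presenter keeps a \emph{stock} of \emph{fans}, which are disjoint independent sets
of $q$ vertices each.
Initially the stock is empty.
Consider a phase that starts with $N$ fans in the stock.
Call a color \emph{rich} in this phase if, at its start, at least $q^2$ vertices
in the stock have that color.
The phase has two steps.

\begin{enumerate}
\item \textbf{Remove.}
  Take out of the stock at most $N/q+c$ fans that together contain at least
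  $q$ vertices of each rich color.
  From their vertices form $q$ disjoint \emph{groups}, each consisting of
  one vertex of every rich color.
  (If no color is rich, the groups are empty.)
\item \textbf{Introduce.}
  For each group, present a new fan whose vertices are adjacent to exactly
  the vertices of that group, and put this fan in the stock.
\end{enumerate}

To see that the first step is possible, let $z_j\in\mathbb{R}^c$ count the vertices
of each color in the $j$-th fan.
The system
\[
  \sum_{j=1}^N x_jz_j=\frac1q\sum_{j=1}^N z_j,\qquad 0\leq x_j\leq1,
\]
is solved by $x_1=\dots=x_N=1/q$.
Choose a solution with the fewest non-integer entries.
It has at most $c$ of them, since otherwise the corresponding vectors $z_j$
are linearly dependent, and we can move along a dependence until one more entry
reaches $0$ or $1$.
The coordinates of each $z_j$ sum to $q$, so $\sum_j x_j=N/q$.
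Hence at most $N/q+c$ entries are positive.
The corresponding fans contain at least a $1/q$ fraction of the stock's vertices
of each color, as required.

\smallskip
\noindent\textbf{Invariant.}
The stock has fewer than $2q^2$ vertices of each color.
\smallskip

Indeed, a phase introduces $q^2$ vertices, and none of them can receive a rich color.
It follows that the stock always holds fewer than $2qc=8c^2$ fans.
So each phase removes fewer than $8c^2/q+c=3c$ fans, while it adds $4c$.
After $8c$ phases the stock would hold more than $8c^2$ fans, which is impossible.
Thus a $(c+1)$-st color appears among the first $8c\cdot q^2=128c^3$ vertices.

It remains to exclude $C_3$ and $C_5$.
The construction has the following properties.
\begin{enumerate}
\item[(a)] The later neighbors of a vertex lie in one fan,
  because the vertex belongs to at most one group.
\item[(b)] The vertices of a fan have the same earlier neighbors,
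  and these neighbors are all removed from the stock in the same phase.
\item[(c)] Two adjacent vertices are never removed in the same phase,
  because the earlier one is removed before the later one is presented,
  and removal is the first step of a phase.
\end{enumerate}
There is no triangle, since by (a) its earliest vertex would have two adjacent
neighbors in one fan.
Suppose that $u,v,x,y,w$ is a $5$-cycle whose earliest vertex is $u$.
By (a), $v$ and $w$ lie in one fan.
If $x$ were earlier than $v$, then by (b) it would be adjacent to $w$,
giving the triangle $xyw$.
So $x$ is later than $v$, and likewise $y$ is later than $w$.
By symmetry we may assume that $x$ is earlier than $y$.
Then $x$ and $w$ are earlier neighbors of $y$, so by (b) they are removed
in the same phase.
The vertex $v$ is removed together with $w$ and is adjacent to $x$,
which contradicts (c).
\end{proof}

\end{document}
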